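\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newtheorem{THEO}{Theorem}
\newtheorem{PR}{Proposition}
\newtheorem{CO}{Corollary}

\begin{document}
\title{A global frame for Leitner's twistor spinors with zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Leitner found a Lorentzian $C^1$-metric in dimension $5$ which carries twistor spinors with an isolated zero and is not conformally flat near that zero. We give a short proof of his theorem. The metric arises from the Minkowski metric by stretching two orthogonal directions. The stretched Cartesian frame is orthonormal and of class $C^1$ everywhere, and in this frame the spinors are linear functions of the coordinates.

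\medskip\noindent
MSC-class: 53C50, 53C27, 53C18.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{ab1}

The twistor equation is an overdetermined, conformally covariant equation for spinor fields (cf. \cite{BFGK91}). On flat space its solutions with a zero at the origin are the Clifford products $x\cdot w$ of the position vector with a constant spinor. Curved examples with zeros are harder to find. In Riemannian signature W. K\"uhnel and H.-B. Rademacher obtained one by adding a point at infinity to the Eguchi-Hanson metric $g_{EH}$ (cf. \cite{EH78}, \cite{KR96}).

The Lorentzian counterpart is due to F. Leitner \cite{Lei06}. He rescaled the product $-ds^2+g_{EH}$ and glued it along a lightcone to Minkowski space. The result is a $C^1$-metric $g_a$ with twistor spinors that vanish exactly at the vertex of the cone. By a theorem of Ch. Frances, an analytic Lorentzian metric with such a spinor is conformally flat (cf. \cite{Fra07}, and \cite{Lei09} for the general structure theory).

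The main difficulty in Leitner's proof, which is the only one known to us, is the regularity of the spinors at their zero. They are defined in a frame which is singular along the time axis. He extends them first to the punctured axis and then to the vertex. This takes an auxiliary Lorentz transformation defined near the solid cone, explicit spin lifts of the frame changes, and a lemma that counts orders of vanishing in the resulting expressions.

Our proof has no such extension procedure. We write $g_a(A\,\cdot,A\,\cdot)=g_0$, where $g_0$ is the Minkowski metric and $A$ stretches two directions. The field $A$ is of class $C^1$ by homogeneity, so it turns the Cartesian frame into a global orthonormal $C^1$-frame. In this frame Leitner's spinors are given by the flat formula $x\cdot w$. Their regularity is then evident, and their zeros, length and square are those of the flat case. We also do not need the connection and curvature matrices of $g_{EH}$. Three exact $2$-forms and one surface of revolution take their place.

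Several ingredients are taken from earlier work. To check the twistor equation we keep Leitner's idea of comparing with a parallel spinor of $-ds^2+g_{EH}$ and crossing the cone by continuity. The frame changes $G$ and $\kappa$ below also occur in \cite{Lei06}. Comparing the spinors of two metrics by a self-adjoint endomorphism goes back to J.-P. Bourguignon and P. Gauduchon (cf. \cite{BG92}, and \cite{BGM05} for indefinite metrics). The hyperk\"ahler forms of $g_{EH}$ are classical, and the step from closed to parallel forms is a lemma of N. Hitchin \cite[Lemma 6.8]{Hit87}, whose short proof in dimension $4$ we include.

Section \ref{ab2} contains the definitions and statements, and section \ref{ab3} the proofs. No result of \cite{Lei06} is assumed.

\section{Metric, global frame and spinor}
\label{ab2}

We write the points of $\RR^5=\RR\oplus\HH$ as $x=(x_0,y)$ with $y=x_1+x_2\qi+x_3\qj+x_4\qk$, and we use $x$ for the position vector field as well. Let $\partial=(\partial_0,\dots,\partial_4)$ be the Cartesian frame and
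\[
g_0=-dx_0^2+dx_1^2+\dots+dx_4^2,\qquad r=|y|,\qquad q=g_0(x,x)=r^2-x_0^2 .
\]
Throughout, $X^\flat$ means $g_0(X,\cdot)$. For $r>0$ we have the $g_0$-orthonormal frame
\[
\eps=(\eps_0,\dots,\eps_4)=(\partial_0,\ y/r,\ \qi y/r,\ \qj y/r,\ \qk y/r).
\]
Its dual is $(dx_0,dr,r\sigma_1,r\sigma_2,r\sigma_3)$, where $\theta:=dy\,y^{-1}=dr/r+\qi\sigma_1+\qj\sigma_2+\qk\sigma_3$. From $d\theta=\theta\wedge\theta$ we get $d\sigma_1=2\sigma_2\wedge\sigma_3$ and its cyclic permutations. The vector fields
\begin{align*}
V&=-q\,\partial_0-2x_0\,x=-(r^2+x_0^2)\,\eps_0-2x_0r\,\eps_1,\\
T&=q\,\eps_1-2r\,x=-2x_0r\,\eps_0-(r^2+x_0^2)\,\eps_1
\end{align*}
satisfy
\begin{equation}\label{VT}
g_0(V,V)=-q^2,\qquad g_0(T,T)=q^2,\qquad g_0(V,T)=0 .
\end{equation}
The field $V$ is polynomial on all of $\RR^5$.

Next we recall Leitner's metric and frame. Let $L=\{q\le0\}$ and $L_o=\{q=0\}$. Put $r_o=0$ on $L$ and $r_o=q/r$ elsewhere. For a fixed $a>0$ let
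\[
\tilde B_a=\{r_o<1/a\},\qquad B_a=\tilde B_a\smallsetminus L,\qquad B_a^>=\tilde B_a\smallsetminus\{r=0\}.
\]
The set $\tilde B_a$ is open and star-shaped. The subset $B_a^>$ is the complement of a line, hence dense and connected. With $\beta=\sqrt{1-(ar_o)^4}$ and $\alpha=-T^\flat=(r^2+x_0^2)\,dr-2x_0r\,dx_0$, the metric is
\[
g_a=g_0-r^2(ar_o)^4\,\sigma_3^2+a^4(r\beta)^{-2}r_o^2\,\alpha^2\quad\text{on }B_a,
\qquad g_a=g_0\quad\text{on }L .
\]
The frame $e$ on $B_a^>$ consists of
\[
e_0=\eps_0-\frac{2x_0}{r}\,\frac{a^4r_o^2}{1+\beta}\,T,\qquad
e_1=\eps_1+\frac{r^2+x_0^2}{r^2}\,\frac{a^4r_o^2}{1+\beta}\,T
\]
and $e_2=\eps_2$, $e_3=\eps_3$, $e_4=\beta^{-1}\eps_4$.

Both are governed by one field of endomorphisms. Let $A=\mathrm{id}$ on $L$, and define $A$ on $B_a$ by
\[
AV=V,\qquad AT=\beta T,\qquad A\eps_2=\eps_2,\qquad A\eps_3=\eps_3,\qquad A\eps_4=\beta^{-1}\eps_4 .
\]

\begin{PR}\label{PR1}
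The field $A$ is of class $C^1$ on $\tilde B_a$. It satisfies $g_a(A\,\cdot,A\,\cdot)=g_0$, and $A\eps=e$ on $B_a^>$. Hence $g_a$ is a Lorentzian $C^1$-metric, and
\[
E=(A\partial_0,\dots,A\partial_4)
\]
is an orthonormal $C^1$-frame on the whole of $\tilde B_a$. The metric is not $C^2$.
\end{PR}

Recall the splitting $\so(4)=\fs_+\oplus\fs_-$ into left and right multiplications by imaginary quaternions. Each summand is the centraliser of the other. As a space of bivectors, $\fs_\pm$ is spanned by $\partial_1\wedge\partial_2\pm\partial_3\wedge\partial_4$ and its images under cyclic permutation of $2,3,4$. Off the cone $L_o$ we set $\tilde g_a=q^{-2}g_a$. By \eqref{VT} and Proposition \ref{PR1},
\[
f=A(-V,\,-T,\,q\eps_2,\,q\eps_3,\,q\eps_4)
\]
is a $\tilde g_a$-orthonormal frame on $B_a$.

\begin{PR}\label{PR2}
On $\tilde B_a\smallsetminus L_o$ the metric $\tilde g_a$ is Ricci-flat and $V$ is parallel for it. On $B_a$ its Levi-Civita connection form in the frame $f$ has values in $\fs_+$, and its Weyl tensor vanishes nowhere.
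\end{PR}

We turn to spinors (cf. \cite{Baum81}). As in \cite{Lei06}, the Clifford algebra acts on $\CC^4$ by the block matrices
\[
\gamma_0=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
\gamma_m=\begin{pmatrix}0&-\tau_m^*\\ \tau_m&0\end{pmatrix}\quad(m=1,\dots,4),
\]
where
$\tau_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$,
$\tau_2=\left(\begin{smallmatrix}-i&0\\0&-i\end{smallmatrix}\right)$,
$\tau_3=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\tau_4=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$.
Writing $\gamma(v)=\sum v_\mu\gamma_\mu$ for $v\in\RR^5$, we have
\[
\gamma(v)^2=-g_0(v,v),\qquad \gamma_1\gamma_2\gamma_3\gamma_4=\gamma_0 .
\]
Every $\gamma(v)$ is self-adjoint for the invariant Hermitian form $\langle\chi,\chi'\rangle=(\gamma_0\chi,\chi')_{\CC^4}$. Let $\Delta_\pm$ be the $(\pm1)$-eigenspace of $\gamma_0$. The matrices $\gamma_1,\dots,\gamma_4$ interchange $\Delta_+$ and $\Delta_-$. Since $\gamma_1\gamma_2\pm\gamma_3\gamma_4=\gamma_1\gamma_2(1\mp\gamma_0)$, and cyclically in $2,3,4$,
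\begin{equation}\label{kill}
\fs_+\ \text{annihilates}\ \Delta_+,\qquad \fs_-\ \text{annihilates}\ \Delta_- .
\end{equation}

The frame $E$ orients $\tilde B_a$ in space and time, and the spin structure is unique. We write $[h_s,\chi]$ for the spinor with components $\chi$ in a spin lift $h_s$ of an orthonormal frame $h$. A $C^1$-spinor $\phi$ is a \emph{twistor spinor} if
\begin{equation}\label{tw}
\nabla_X\phi+\tfrac15\,X\cdot D\phi=0\qquad\text{for all }X,
\end{equation}
where $D$ is the Dirac operator. The \emph{square} $V_\phi$ of $\phi$ is the vector field with $g_a(V_\phi,X)=\langle\phi,X\cdot\phi\rangle$.

Fix a lift $e_s$ of $e$. For $(b,c)\in\CC^2$ let $w=(b,-c,0,0)^\top\in\Delta_-$, so that $|w|^2=|b|^2+|c|^2$. Leitner's spinor is
\[
\psi^>_{bc}=(x_0e_0+re_1)\cdot[e_s,w]\qquad\text{on }B_a^> .
\]

\begin{THEO}[Leitner]\label{TH1}
Let $a>0$ and $(b,c)\neq0$.
\begin{enumerate}
\item There is exactly one $C^1$-spinor $\psi_{bc}$ on $\tilde B_a$ which extends $\psi^>_{bc}$. For one of the two lifts $E_s$ of $E$ it is given by
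\begin{equation}\label{lin}
\psi_{bc}=[E_s,\gamma(x)w].
\end{equation}
\item It solves the twistor equation of $g_a$ at every point of $\tilde B_a$.
\item Its only zero is the origin.
\item The function $u_{bc}=\langle\psi_{bc},\psi_{bc}\rangle$ equals $|w|^2q$, so it vanishes precisely on $L_o$. On $\tilde B_a\smallsetminus L_o$ the metric $u_{bc}^{-2}g_a$ is Einstein, and the trace-free parts of the Ricci tensor and the Hessian for $g_a$ satisfy
\[
-u_{bc}\,\mathrm{Ric}^0=3\,\mathrm{Hess}(u_{bc})^0 .
\]
\item The square of $\psi_{bc}$ is $|w|^2V$, a smooth conformal vector field of $g_a$.
\item This field is timelike off $L_o$, lightlike on $L_o\smallsetminus\{0\}$, and has the origin as its only zero.
\end{enumerate}
\end{THEO}

This is \cite[Theorem 1]{Lei06} with formula \eqref{lin} added. The factor $|w|^2$ is written $b^2+c^2$ there. For $(b,c)=0$ the statements (1), (2) and (5) hold trivially. The origin lies in the closure of $B_a$, so Theorem \ref{TH1} and the two propositions also give \cite[Corollary 1]{Lei06}.

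\begin{CO}\label{CO1}
Each of the Lorentzian $C^1$-metrics $g_a$ has twistor spinors and a smooth causal conformal vector field which vanish only at the origin, and no neighbourhood of the origin is conformally flat.
\end{CO}

\section{Proofs}
\label{ab3}

\begin{proof}[\bf Proof of Proposition \ref{PR1}]
On $B_a$ we have $q=rr_o$ and $1-\beta^2=(ar_o)^4$, so that
\[
g_a=g_0+(\beta^2-1)\,(\eps_4^\flat)^2+(\beta^{-2}-1)\,(T^\flat/q)^2 .
\]
The basis $V/q,T/q,\eps_2,\eps_3,\eps_4$ is $g_0$-orthonormal by \eqref{VT}. Hence $g_a(A\,\cdot,A\,\cdot)=g_0$ on $B_a$, and on $L$ this is trivial. Using $1-\beta=(ar_o)^4/(1+\beta)$, we can write the definition of $A$ as
\begin{equation}\label{A}
A=\mathrm{id}+\frac{a^4}{1+\beta}\,\big(\beta^{-1}P-Q\big),\qquad
P=r_o^4\;\eps_4^\flat\otimes\eps_4,\qquad Q=\frac{r_o^2}{r^2}\;T^\flat\otimes T,
\end{equation}
with $P=Q=0$ on $L$. Inserting $T^\flat(\eps_0)=2x_0r$ and $T^\flat(\eps_1)=-(r^2+x_0^2)$ gives $A\eps=e$.

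Now consider $r_o^2$ and the Cartesian coefficients of $P$ and $Q$. They are $C^1$ where $r>0$, because $r_o^2=\max(q,0)^2/r^2$ there. They vanish near each point $x\ne0$ of the axis $\{r=0\}$. Finally, they are positively homogeneous of degree $2$ or $4$. So near the origin they are $O(|x|^2)$ with first derivatives $O(|x|)$, and they are $C^1$ there too. It follows that the positive function $\beta$ and the field $A$ are $C^1$ on $\tilde B_a$.

The metric is not $C^2$, since the second $r$-derivative of $g_a(\partial_0,\partial_0)=-1+4a^4x_0^2r_o^2/\beta^2$ jumps at $r=|x_0|>0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{PR2}]
Off $L_o$ we use the inversion $\Psi(x)=(-x_0,y)/q$ and the functions $s=-x_0/q$ and $R=r/q$. From $dq=2x^\flat$ we get
\begin{equation}\label{sR}
V^\flat=q\,dx_0-x_0\,dq=-q^2ds,\qquad T^\flat=q\,dr-r\,dq=q^2dR .
\end{equation}
In the interior of $L$ the metric $\tilde g_a=q^{-2}g_0=\Psi^*g_0$ is flat. There $-V$ is the gradient of the linear coordinate $s=\Psi^*x_0$, hence parallel.

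On $B_a$ we take $(s,R,y/r)$ as coordinates. Here $\beta^2=1-(a/R)^4$, and by \eqref{VT} and \eqref{sR} the coframe dual to $f$ is
\[
(f^0,\dots,f^4)=(-ds,\ -\beta^{-1}dR,\ R\sigma_1,\ R\sigma_2,\ \beta R\sigma_3).
\]
Thus $\tilde g_a$ is the product of $-ds^2$ with the Eguchi-Hanson metric
\[
g_{EH}=\beta^{-2}dR^2+R^2(\sigma_1^2+\sigma_2^2+\beta^2\sigma_3^2),
\]
and $V=\partial/\partial s$ is parallel. The function $\beta R^2=\sqrt{R^4-a^4}$ has derivative $2R/\beta$. Therefore
\begin{align*}
\lambda_1&:=f^1\wedge f^2-f^3\wedge f^4=-\tfrac12\,d(\beta R^2\sigma_1),\\
\lambda_2&:=f^1\wedge f^3-f^4\wedge f^2=-\tfrac12\,d(\beta R^2\sigma_2),\\
\lambda_3&:=f^1\wedge f^4-f^2\wedge f^3=-\tfrac12\,d(R^2\sigma_3).
\end{align*}

These closed forms are parallel (Hitchin's lemma). Indeed, they are an orthogonal basis of the anti-selfdual forms of $g_{EH}$, of equal constant length. So there are $1$-forms $\eta_m$ with $\nabla\lambda_1=\eta_3\otimes\lambda_2-\eta_2\otimes\lambda_3$, and cyclically. Let $J_m\eta=*(\eta\wedge\lambda_m)$. Up to sign, the $J_m$ act on the components of $\eta$ as right multiplication by $\qi,\qj,\qk$, so they are invertible and anticommute. Closedness says that $J_l\eta_m=J_m\eta_l$. For distinct $k,l,m$ the expression $J_kJ_l\eta_m$ is then skew in $k,l$ and symmetric in $l,m$, hence zero. So all $\eta_m$ vanish.

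Since $f^0$ and the $\lambda_m$ are parallel, the connection form has values in $\so(4)$ and commutes with $\fs_-$. This means that it has values in $\fs_+$. Moreover $g_{EH}$ is hyperk\"ahler, and hyperk\"ahler metrics are Ricci-flat (cf. \cite[Chapter 14]{Bes87}). So $\tilde g_a$ is Ricci-flat, and its Weyl tensor equals its curvature tensor.

It remains to see that $g_{EH}$ is nowhere flat. The map $y\mapsto\qi y\qi^{-1}$ only changes the signs of $\sigma_2$ and $\sigma_3$, so it is an isometry. Its fixed surface $\{y/r=e^{\qi\varphi}\}$ is totally geodesic. The induced metric $\beta^{-2}dR^2+R^2d\varphi^2$ has Gauss curvature $-\beta\beta'/R=-2a^4/R^6\neq0$. Right multiplications by unit quaternions are isometries as well, and they move this surface through every point.
\end{proof}

We need two standard rules for a conformal change $\tilde g=u^{-2}g$, $u>0$, of a smooth metric in dimension $5$. First,
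\begin{equation}\label{ric}
\mathrm{Ric}^0(\tilde g)=\mathrm{Ric}^0(g)+3u^{-1}\mathrm{Hess}^g(u)^0
\end{equation}
(cf. \cite[1.159]{Bes87}). This formula is unchanged if $u$ is replaced by $-u$. Second, the map $h\mapsto uh$ from $g$-orthonormal to $\tilde g$-orthonormal frames lifts to spin frames, and $[h_s,\sqrt u\,\chi]$ is a twistor spinor for $g$ if and only if $[(uh)_s,\chi]$ is one for $\tilde g$ (cf. \cite{BFGK91}, \cite[section 2]{Lei09}).

\begin{proof}[\bf Proof of Theorem \ref{TH1}]
We drop the indices $b,c$.

\emph{Statement} (1). We have $\eps=\partial\cdot G$, where $G\in\SO(4)$ is right multiplication by $y/r$. Applying $A$ gives $e=E\cdot G$. As $S^3$ is simply connected, $G$ has a smooth lift $\tilde G$ with values in the connected subgroup of $\Spin(4)$ with Lie algebra $\fs_-$. By \eqref{kill}, $\tilde Gw=w$. Since $B_a^>$ is connected, $e_s=E_s\cdot\tilde G$ for one of the two lifts $E_s$ of $E$. Hence $[e_s,w]=[E_s,w]$. Furthermore $x_0e_0+re_1=Ax=\sum x_\mu E_\mu$. So $\psi^>=[E_s,\gamma(x)w]$. The right-hand side is a $C^1$-spinor on all of $\tilde B_a$, and it is the only continuous extension because $B_a^>$ is dense.

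\emph{Statement} (2). As $g_a$ and $E$ are $C^1$, the left-hand side of \eqref{tw} is continuous for $\phi=\psi$. It therefore suffices to work off $L_o$. In the interior of $L$ the metric is $g_0$ and $E=\partial$. There $\nabla_X\psi=X\cdot[E_s,w]$ and $D\psi=-5[E_s,w]$, which gives \eqref{tw}.

On $B_a$ define $t$ by $\tanh t=x_0/r$, and put
\[
\kappa=\exp(-t\gamma_0\gamma_1)=q^{-1/2}(r-x_0\gamma_0\gamma_1)\in\Spin(1,4).
\]
This element commutes with $\gamma_2,\gamma_3,\gamma_4$, and
\[
q\,\kappa\gamma_0\kappa^{-1}=(r^2+x_0^2)\gamma_0+2x_0r\gamma_1,\qquad
q\,\kappa\gamma_1\kappa^{-1}=2x_0r\gamma_0+(r^2+x_0^2)\gamma_1 .
\]
The coefficients are those of $-V$ and $-T$ in the frame $\eps$. Thus $e_s\kappa$ is a lift of $f/q$, and
\[
\psi=[e_s,(x_0\gamma_0+r\gamma_1)w]=[e_s\kappa,\sqrt q\,\gamma_1w].
\]
Under the conformal change with $u=q$ this spinor corresponds to $[f_s,\gamma_1w]$. The vector $\gamma_1w$ is constant and lies in $\Delta_+$. By Proposition \ref{PR2} and \eqref{kill}, the spinor $[f_s,\gamma_1w]$ is parallel for $\tilde g_a$. Hence $\psi$ is a twistor spinor for $g_a$.

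\emph{Statement} (4). By \eqref{lin}, $\langle\psi,\psi\rangle=\langle w,\gamma(x)^2w\rangle=-q\langle w,w\rangle=|w|^2q$. So $\langle\psi,\psi\rangle^{-2}g_a$ is a constant multiple of the Ricci-flat metric $\tilde g_a$, and \eqref{ric} gives the stated equation.

\emph{Statement} (5). For $v\in\RR^5$ we have $\langle w,\gamma(v)w\rangle=|w|^2v_0$ and $\gamma(x)\gamma(v)\gamma(x)=\gamma\big(qv-2g_0(x,v)x\big)$. Hence
\[
g_a(V_\psi,Av)=\langle w,\gamma(x)\gamma(v)\gamma(x)w\rangle
=|w|^2\big(qv_0-2x_0\,g_0(x,v)\big)=|w|^2g_0(V,v).
\]
This means $V_\psi=|w|^2AV=|w|^2V$. Off $L_o$ the field $V$ is Killing for $q^{-2}g_a$ by Proposition \ref{PR2}, and $V(q)=-2x_0q$. So $\mathcal L_Vg_a=-4x_0\,g_a$ there, and by continuity on all of $\tilde B_a$.

\emph{Statements} (6) \emph{and} (3). We have $g_a(V,V)=g_0(V,V)=-q^2$ and $V(0)=0$, while $dx_0(V)=-(r^2+x_0^2)\neq0$ for $x\neq0$. This proves statement (6). It also shows that $\psi(x)\neq0$ for $x\neq0$, and $\psi(0)=0$ by \eqref{lin}.
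\end{proof}

\end{document}
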